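\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Regenerating-Set Bound From a Decoding Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local repair in a storage code is paid for in minimum distance.
Wang and Zhang measured this cost by the bound $d\le n-\lceil M/\alpha\rceil+1-\rho$, where $\rho$ is read off from the regenerating sets of the code.
We prove their bound in full generality, for nonlinear and vector codes over any alphabet, by decoding one erasure pattern and counting the fragments that were read.
The proof is a single paragraph and needs no entropy inequality, linear algebra or auxiliary code.
The same viewpoint gives short proofs of their three bounds for codes with locality.
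It also reduces the optimality of their square code to the inequality of arithmetic and geometric means.
\end{abstract}

\section{Introduction}
A distributed storage system encodes a file of $M$ symbols into $n$ fragments of $\alpha$ symbols each.
Two things are asked of the code.
Its minimum distance $d$ should be large, so that the file survives many failures, and its \emph{repair locality} should be small, so that a lost fragment can be rebuilt from few others.
Gopalan et al.\ \cite{GHSY} showed that these demands conflict, and separate distance bounds followed for several models of local repair \cite{PD,PKLK,SRKV,WZ13}.

Wang and Zhang \cite{WZ} traced these bounds to one source.
To an arbitrary code they attached an integer $\rho$, defined through its \emph{regenerating sets}, and their main theorem \cite[Theorem 1]{WZ} states that
\begin{equation}\label{eqMain}
d\le n-\Big\lceil\frac{M}{\alpha}\Big\rceil+1-\rho .
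\end{equation}
Their proof builds a large set of fragments from which the file \emph{cannot} be decoded.
It bounds the entropy of a union of regenerating sets by induction, shows that this union misses some coordinate, and pads the union to the critical size with a second entropy estimate.

We look instead at a small set of fragments from which the file \emph{can} be decoded.
This gives three simplifications.
Theorems 1--6 below are the theorems of \cite{WZ} with the same numbers, so the contribution lies in the proofs.
\begin{itemize}
\item[(1)] \emph{The main bound by one count.}
We erase $\rho$ fragments from a set that determines the file, repair them, and count the rest.
Since only decodability has to be shown, it is enough to say how to decode.
\item[(2)] \emph{Locality bounds without cases.}
The three inductive estimates of union sizes in \cite{WZ} are replaced by one greedy lemma.
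\item[(3)] \emph{The square code in closed form.}
Its optimal distance is $\lceil(1+\sqrt{r^2-M+1})^2\rceil$, and in this form the lower bound comes from $u+v\ge 2\sqrt{uv}$.
\end{itemize}

\subsection{Related Work}
Table \ref{tabComp} lists the routes to (\ref{eqMain}) known to us.
For linear scalar codes, Tamo, Papailiopoulos and Dimakis \cite{TPD} had already expressed $d$ through nontrivial unions of matroid circuits.
Chen, Xia and Hao \cite[Section II]{CXH} gave a short alternative proof of (\ref{eqMain}) for such codes.
They turn the regenerating sets into independent parity checks, complete these to a parity-check matrix, pass to a shortened code and apply the Singleton bound.
Their route also gives an alphabet-dependent bound, which we do not pursue.
The linear case can be obtained as well from Wei's duality for generalized Hamming weights \cite{Wei}; see \cite{PLK,HXCF}.
All of these use linearity, which (\ref{eqMain}) does not assume.
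Related bounds for nonlinear codes have been proved through subcodes \cite{FY,CM} and polymatroids \cite{WFH}.

\begin{table}[t]
\centering
\caption{Routes to the bound (\ref{eqMain})}\label{tabComp}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
source & codes covered & ingredients \\ \hline
\cite{TPD} & linear, $\alpha=1$ & circuits and rank in a matroid \\ \hline
\cite{WZ} & all & entropy of unions, properness of the union, padding \\ \hline
\cite{PLK,HXCF} & linear, $\alpha=1$ & generalized Hamming weights, Wei's duality \\ \hline
\cite{CXH} & linear, $\alpha=1$ & dual code, shortening, Singleton bound \\ \hline
this paper & all & decoding one erasure pattern \\ \hline
\end{tabular}
\end{table}

Our argument joins two known ideas.
One is the usual proof of the Singleton bound \cite{Sin}, which keeps $n-d+1$ coordinates and counts.
The other is to discard coordinates that can be repaired one after another, as Tamo and Barg \cite{TB} and Tamo, Barg and Frolov \cite{TBF} do to bound the \emph{rate}.
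Repair in sequence also lies behind the entropy estimate in \cite[Proposition 1]{WZ}.
Our point is that applying both ideas to one suitably chosen set gives (\ref{eqMain}) at once.
The sources of the ideas used in the applications are given in the sections concerned.

\subsection{Organization}
The main theorem is stated and proved in Section \ref{secMain}, which can be read alone.
The locality bounds are deduced in Section \ref{secLoc} and the square code is treated in Section \ref{secSquare}.
Section \ref{secConc} is a summary.

\section{Regenerating Sets and the Distance Bound}\label{secMain}
Let $\Sigma$ be a finite alphabet with at least two letters, let $n,M,\alpha$ be positive integers, and write $[n]=\{1,\dots,n\}$.
A code is an injective map that sends a file $X\in\Sigma^M$ to fragments $Y_1,\dots,Y_n\in\Sigma^\alpha$.
A set $E\subseteq[n]$ \emph{determines} the file if $X$ is a function of $Y_E=(Y_j)_{j\in E}$, and it determines the coordinate $i$ if $Y_i$ is a function of $Y_E$.
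There are $|\Sigma|^M$ files and at most $|\Sigma|^{\alpha|E|}$ values of $Y_E$, so
\begin{equation}\label{eqCount}
E\text{ determines the file}\quad\Longrightarrow\quad |E|\ge M/\alpha .
\end{equation}

\begin{definition}
The minimum distance of the code is
$$d=n-\max\{|E| : E\subseteq[n]\text{ does not determine the file}\},$$
and the code is then called an $(n,(M,\alpha),d)$ code.
\end{definition}

This is the usual minimum Hamming distance over $\Sigma^\alpha$.
We have $1\le d\le n$, and every set of at least $n-d+1$ coordinates determines the file.
In \cite{WZ} the file is uniformly random, and the two meanings of ``determines'' are written $H(Y_E)=M$ and $H(Y_i\mid Y_E)=0$, with entropy in base $|\Sigma|$.
The definitions here are therefore the same as theirs.

\subsection{Regenerating Sets}
\begin{definition}[\upshape\cite{WZ}]
A set $R\subseteq[n]$ is a regenerating set of a coordinate $l\in R$ if $R\setminus\{l\}$ determines $l$.
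Regenerating sets $R_1,\dots,R_x$ of coordinates $l_1,\dots,l_x$ have a nontrivial union if $l_j\notin R_i$ whenever $i<j$.
\end{definition}

The coordinates $l_1,\dots,l_x$ are then distinct.
Let $\Phi(x)$ be the least size of a nontrivial union of $x$ regenerating sets, with $\Phi(0)=0$, and with $\Phi(x)=\infty$ if there is no such union.
Put
$$\rho=\max\{x : \Phi(x)-x<M/\alpha\}.$$

\subsection{Proof of the Upper Bound}
\begin{theorem}\label{thmMain}
Every $(n,(M,\alpha),d)$ code satisfies
$$d\le n-\Big\lceil\frac{M}{\alpha}\Big\rceil+1-\rho .$$
\end{theorem}
\begin{proof}
Take regenerating sets $R_1,\dots,R_\rho$ of $l_1,\dots,l_\rho$ with a nontrivial union $U$ such that $|U|-\rho<M/\alpha$.
Choose $I$ with $U\subseteq I\subseteq[n]$ and
$$|I|=\max\{|U|,\;n-d+1\},$$
and read only the fragments in $I\setminus\{l_1,\dots,l_\rho\}$.
We can repair $l_1,\dots,l_\rho$ in this order, because $R_i$ lies in $I$ and contains no $l_j$ with $j>i$.
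We can then decode the file, because $|I|\ge n-d+1$.
Hence $|I|-\rho\ge M/\alpha$ by (\ref{eqCount}).
This rules out $|I|=|U|$, so $n-d+1-\rho\ge M/\alpha$, and the left side is an integer.
\end{proof}

The applications need only the following consequence.

\begin{corollary}\label{corRead}
If a set $B\subseteq[n]$ with $|B|<M/\alpha$ determines $x$ coordinates outside $B$, then $d\le n-\lceil M/\alpha\rceil+1-x$.
\end{corollary}
\begin{proof}
As $l$ runs over these coordinates, the regenerating sets $B\cup\{l\}$ have a nontrivial union.
Thus $\Phi(x)-x\le|B|<M/\alpha$, and $\rho\ge x$.
\end{proof}

\section{Bounds for Codes With Locality}\label{secLoc}
We choose the set $B$ of Corollary \ref{corRead} greedily, following \cite{GHSY,PKLK,WZ13}.
Before each choice we repair everything that can be repaired, and this removes the case distinctions of \cite[Lemmas 2 and 3]{WZ}.
Closures of this kind are also used in \cite{TBF,WFH}.

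Call $T\subseteq[n]$ \emph{closed} if it determines no coordinate outside itself.

\begin{definition}
A code admits the step $(c,e)$ if for every closed $T\ne[n]$ there are disjoint sets $A,L\subseteq[n]\setminus T$ with $|A|\le c$ and $|L|=e$ such that $T\cup A$ determines every coordinate in $L$.
\end{definition}

In words, reading at most $c$ new fragments yields $e$ further ones.

\begin{lemma}\label{lemSteps}
If a code admits the steps $(c_1,e_1),\dots,(c_p,e_p)$, not necessarily distinct, and $\sum_i c_i<M/\alpha$, then $d\le n-\lceil M/\alpha\rceil+1-\sum_i e_i$.
\end{lemma}
\begin{proof}
For $i=1,\dots,p$, obtain $A_i,L_i$ by applying the $i$-th step to the set $T$ of all coordinates determined by $A_1\cup\dots\cup A_{i-1}$.
This is allowed, since $T$ is closed and $T\ne[n]$ by (\ref{eqCount}).
As $T$ contains all earlier $A_j$ and $L_j$, the $2p$ sets obtained are pairwise disjoint.
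Now apply Corollary \ref{corRead} to $B=\bigcup_iA_i$, which determines $\bigcup_iL_i$.
\end{proof}

In the next three proofs, $T$ is a closed set other than $[n]$, and $h$ is any coordinate outside $T$.
The parameters $r\ge1$ and $\delta\ge2$ are integers.

\subsection{Locality $r$}
A code has locality $r$ \cite{GHSY,PD} if each coordinate has a regenerating set of size at most $r+1$.

\begin{theorem}
An $(n,(M,\alpha),d)$ code with locality $r$ satisfies
$$d\le n-\Big\lceil\frac{M}{\alpha}\Big\rceil-\Big\lceil\frac{M}{r\alpha}\Big\rceil+2 .$$
\end{theorem}
\begin{proof}
Let $R$ be such a regenerating set of $h$.
The sets $L=\{h\}$ and $A=R\setminus(T\cup L)$ give the step $(r,1)$.
Use it $\lceil M/(r\alpha)\rceil-1$ times in Lemma \ref{lemSteps}.
\end{proof}

\subsection{Locality $(r,\delta)$}
A code has locality $(r,\delta)$ \cite{PKLK,SRKV} if each coordinate $i$ lies in a set $S_i$ with $\delta\le|S_i|\le r+\delta-1$ such that any $\delta-1$ coordinates of $S_i$ are determined by the rest of $S_i$.

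\begin{theorem}
An $(n,(M,\alpha),d)$ code with locality $(r,\delta)$ satisfies
$$d\le n-\Big\lceil\frac{M}{\alpha}\Big\rceil+1-\Big(\Big\lceil\frac{M}{r\alpha}\Big\rceil-1\Big)(\delta-1).$$
\end{theorem}
\begin{proof}
Since $T$ does not determine $h$, we have $|S_h\setminus T|\ge\delta$.
Let $L$ consist of $\delta-1$ elements of $S_h\setminus T$, and let $A$ consist of the others.
This gives the step $(r,\delta-1)$.
Use it $\lceil M/(r\alpha)\rceil-1$ times in Lemma \ref{lemSteps}.
\end{proof}

\subsection{Locality $(r,\delta)_c$}
A code has locality $(r,\delta)_c$ \cite{WZ13} if each coordinate $i$ has regenerating sets $R_{i,1},\dots,R_{i,\delta-1}$ of size at most $r+1$, any two of which meet only in $i$.
The next theorem concerns linear scalar codes, as it does in \cite{WZ}; for nonlinear codes see \cite{RPDV}.

\begin{theorem}
A linear $(n,(M,1),d)$ code with locality $(r,\delta)_c$ satisfies $d\le n-M+1-\mu$, where
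$$\mu=\Big\lceil\frac{(M-1)(\delta-1)+1}{(r-1)(\delta-1)+1}\Big\rceil-1 .$$
\end{theorem}
\begin{proof}
Put $t=\delta-1$ and let $1\le b\le t$.
For each $j\le b$, write $Y_h$ as a linear combination of the other fragments in $R_{h,j}$.
Since $T$ does not determine $h$, some coordinate $i_j\notin T$ has a nonzero coefficient in this combination.
Thus $R_{h,j}\setminus\{i_j\}$ determines $i_j$, and $i_j$ lies in no other $R_{h,j'}$.
Take
$$L=\{i_1,\dots,i_b\},\qquad A=(R_{h,1}\cup\dots\cup R_{h,b})\setminus(T\cup L).$$
The union has at most $1+rb$ elements, so this gives the step $(1+(r-1)b,\,b)$.

Now $\mu=\big\lfloor\frac{(M-1)t}{(r-1)t+1}\big\rfloor$, so $(r-1)\mu+\mu/t\le M-1$.
Write $\mu$ as a sum of $\lceil\mu/t\rceil$ integers $b$ between $1$ and $t$.
The corresponding steps have $\sum_ie_i=\mu$ and $\sum_ic_i=(r-1)\mu+\lceil\mu/t\rceil\le M-1$, so Lemma \ref{lemSteps} applies.
\end{proof}

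\section{The Distance of the Square Code}\label{secSquare}
Let $n=(r+1)^2$ and $r+1\le M\le r^2$.
A \emph{square code} \cite{WZ13} is a linear $(n,(M,1),d)$ code whose codewords are $(r+1)\times(r+1)$ arrays in which every row and every column sums to zero.
For bounds on subcodes of more general product codes, see \cite{BH,BST}.

The bound of \cite{WZ} is stated in terms of the integers
$$g(x)=rx-\lfloor x^2/4\rfloor,\qquad s=\max\{x\in\{0,\dots,2r+1\} : g(x)<M\}.$$
We first evaluate $s$.
Put $\Delta=r^2-M+1$, so that $1\le\Delta\le r^2$.
Since $g(x)=r^2-\lfloor(2r-x)^2/4\rfloor$, the condition $g(x)<M$ says that $(2r-x)^2\ge4\Delta$.
As $2r-x\ge-1$, this means $2r-x\ge2\sqrt\Delta$.
Therefore
\begin{equation}\label{eqClosed}
s=2r-\lceil2\sqrt\Delta\rceil,\qquad n-M+1-s=\big\lceil(1+\sqrt\Delta)^2\big\rceil .
\end{equation}

The upper bound uses the same rows and columns as in \cite{WZ}.

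\begin{theorem}\label{thmUpper}
Every square code satisfies $d\le n-M+1-s$.
\end{theorem}
\begin{proof}
Let $a=\lceil s/2\rceil$ and $b=\lfloor s/2\rfloor$, both at most $r$.
The set $B=\{(i,j)\in[r]^2 : i\le a\text{ or }j\le b\}$ has size $rs-ab=g(s)<M$.
It determines the $s$ coordinates $(i,r+1)$ with $i\le a$ and $(r+1,j)$ with $j\le b$.
Apply Corollary \ref{corRead}.
\end{proof}

\subsection{A Square Code Attaining the Bound}
We use the code of \cite{WZ}, which is built from linearized polynomials as in \cite{Gab,SRKV}.
Let $q$ be a prime power and $m\ge r^2$.
Choose $\beta_{i,j}\in\mathbb{F}_{q^m}$ for $i,j\in[r]$, linearly independent over $\mathbb{F}_q$, and let $V$ be their $\mathbb{F}_q$-span.
Complete them to the unique $(r+1)\times(r+1)$ array $(\beta_{i,j})$ with zero row and column sums.
The code $\mathcal{C}$ sends the file $(a_0,\dots,a_{M-1})\in\mathbb{F}_{q^m}^M$ to the array
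$$\big(f(\beta_{i,j})\big)_{i,j\in[r+1]},\qquad\text{where } f(z)=a_0z+a_1z^q+\dots+a_{M-1}z^{q^{M-1}}.$$
Since $f$ is $\mathbb{F}_q$-linear, the rows and columns of this array also sum to zero.

The proof below starts with the standard root count for Gabidulin codes.
Its erasure pattern is the counterpart of the deletion in \cite[Theorem 6]{WZ}, applied to the support of a codeword instead of its zero set.

\begin{theorem}
The code $\mathcal{C}$ is a square code with $d=n-M+1-s$.
\end{theorem}
\begin{proof}
A nonzero $f$ has at most $q^{M-1}$ roots, so $f(V)$ has dimension at least $r^2-(M-1)=\Delta$ over $\mathbb{F}_q$.
The entries of the codeword span $f(V)$.
In particular the codeword is nonzero, so $\mathcal{C}$ has dimension $M$ and is a square code.

Suppose the codeword has $u+1$ nonzero rows, the heaviest of which has weight $v+1$.
Erase that row, and erase one nonzero entry from each of the other $u$ nonzero rows.
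The number $e$ of nonzero entries left is at most $uv$.
The row sums restore the $u$ single entries, and the column sums then restore the erased row.
So the $e$ entries still span $f(V)$, and $\Delta\le e\le uv$.
The weight of the codeword is therefore
$$e+u+v+1\;\ge\;\Delta+2\sqrt{uv}+1\;\ge\;(1+\sqrt\Delta)^2 .$$
By (\ref{eqClosed}) this gives $d\ge n-M+1-s$, and Theorem \ref{thmUpper} gives equality.
\end{proof}

\section{Conclusion}\label{secConc}
The regenerating-set bound follows from local repair, then global decoding, then a count of the fragments read.
This argument applies to every code, with no linear or probabilistic structure.
Keeping track of which fragments are read and which are repaired also recovers the three locality bounds and the optimal distance of the square code.

\end{document}
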